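\documentclass[reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GW}{\mathbb{G}W}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sHom}{\mathcal{H}om}
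\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the Hermitian K-theory of flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Karoubi--Grothendieck--Witt spectra of all partial flag varieties of type $A$, for every shift and twist, over an arbitrary quasi-compact quasi-separated scheme. The base may be singular and $2$ need not be invertible. The same formula holds for the flag bundles of a vector bundle when certain explicit Witt classes vanish, and for every additive invariant of Poincar\'e $\infty$-categories. In particular, we obtain the $\mathbb{L}$-theory spectra and the Witt groups.
\end{abstract}

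\keywords{Hermitian K-theory, flag varieties, Grassmannians}
\subjclass[2020]{14M15, 19G38}

\maketitle
\tableofcontents

\section{Introduction}

Hermitian K-theory is built from vector bundles with forms, and it lies between algebraic K-theory and L-theory. The K-theory of a flag bundle is a sum of copies of the K-theory of the base. Its Hermitian K-theory is harder to describe, because the duality need not respect an exceptional collection and the answer depends on the line bundle in which the forms take values. Projective bundles are well understood \cite{Wal,Roh1,KSW,CHN,HL}. Grassmannians were treated by Huang and Xie \cite{HX} over regular noetherian $\Z[\frac12]$-schemes, and by Sood and Xu \cite{SX} over divisorial schemes of characteristic zero.

In this paper we remove these hypotheses on the base, and we pass from Grassmannians to all partial flag varieties of type $A$. The proof uses Efimov's description of the derived category of the Grassmannian over $\Z$ \cite{Ef} and the additivity theorems for Poincar\'e $\infty$-categories \cite{CDH2}. It needs neither d\'evissage nor homotopy invariance.

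Throughout, schemes are quasi-compact and quasi-separated. Let $V$ be a vector bundle of rank $n$ on a non-empty scheme $S$, and let $\mathbf d=(d_1,\dots,d_m)$ be positive integers with sum $n$. The flag bundle $p\colon X=\Fl(\mathbf d;V)\to S$ carries a universal filtration of $p^*V$, whose successive quotients $E_1,\dots,E_m$ have ranks $d_1,\dots,d_m$. For $I\subset\{1,\dots,m\}$ with complement $I^c$, put
\[
\Delta_I=\bigotimes_{i\in I}\det E_i,\qquad d_I=\sum_{i\in I}d_i .
\]
For connected $S$, every line bundle on $X$ is, up to a square, the product of some $\Delta_I$ and a line bundle from $S$. Let $O=\{i: d_i\text{ odd}\}$ and $q=|O|$, and put
\[
R(\mathbf d)=\frac{n!}{d_1!\cdots d_m!},\qquad
H(\mathbf d)=\frac{(\lfloor d_1/2\rfloor+\dots+\lfloor d_m/2\rfloor)!}{\lfloor d_1/2\rfloor!\cdots\lfloor d_m/2\rfloor!}.
\]
The answer is encoded in the following element of $\Z[t,\delta]/(t^4-1,\delta^2-1)$:
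\begin{equation}\label{eq:P}
P_I=\begin{cases}
\dfrac{H(\mathbf d)}{n}\,\bigl(d_{I^c}\,t^{d_I}+d_I\,t^{d_{I^c}}\delta\bigr) & q=0,\\[1.5ex]
H(\mathbf d)\,t^{d_I}(1+t^3)^{(q-1)/2} & q\text{ odd},\ I\cap O=\varnothing,\\
H(\mathbf d)\,t^{d_I}(1+t^3)^{(q-2)/2}(1+t^{n-1}\delta) & q>0\text{ even},\ I\cap O=\varnothing,\\
\delta P_{I^c} & q>0,\ O\subset I,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Write $P_I=\sum b_{i,e}\,t^i\delta^e$ with $0\le i\le3$ and $0\le e\le1$, and let $b=\sum b_{i,e}$.

\begin{theorem}[See Theorem \ref{thm:main} below]\label{thm:intro}
Suppose that $V$ admits a flag of type $\mathbf d$ (for instance, $V=\OO_S^n$), or that $q\le1$, or that $P_I=0$. Then for every line bundle $M$ on $S$ and every $r\in\Z$ there is an equivalence of spectra
\[
\GW^{[r]}(X,\Delta_I\otimes p^*M)\simeq
\bigoplus_{i,e}\GW^{[r-i]}\bigl(S,M\otimes(\det V)^{\otimes e}\bigr)^{\oplus b_{i,e}}\ \oplus\ \KK(S)^{\oplus\frac12(R(\mathbf d)-b)} .
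\]
\end{theorem}

Here $\GW$ is symmetric Karoubi--Grothendieck--Witt theory \cite{CDH4,CHN}. It is the theory of \cite{Sch} on divisorial $\Z[\frac12]$-schemes. The theorem also holds for the quadratic theory, and with any additive invariant in place of $\GW$. For two-step flags it extends the main theorem of \cite{SX} to every base and every vector bundle.

\begin{corollary}[See Appendix \ref{app}]\label{cor:Gr}
Let $S$ and $V$ be arbitrary, let $X=\Fl(k,l;V)$ be a Grassmann bundle, and write $R=R(k,l)$ and $H=H(k,l)$. Then
\[
\GW^{[r]}\bigl(X,(\det E_1)^{\otimes l}\bigr)\simeq
\begin{cases}
\KK(S)^{\oplus R/2}& kl\text{ odd},\\
\GW^{[r-kl]}(S)^{\oplus H}\oplus\KK(S)^{\oplus (R-H)/2}& k\text{ even},\ l\text{ odd},\\
\GW^{[r]}(S)^{\oplus H}\oplus\KK(S)^{\oplus (R-H)/2}& l\text{ even}.
\end{cases}
\]
\end{corollary}

Some hypothesis on $V$ is needed when $q\ge2$. In \S\ref{sec:pairings} we attach to $V$ an Euler class $\eps(V)$ and a polynomial $\tau(V;u)\in W^0(S)[u]$. The proof of Theorem \ref{thm:intro} uses only the condition
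\begin{equation}\label{star}\tag{$*$}
(1+u)^q\text{ divides }\tau(V;u),\quad\text{and}\quad \eps(V)=0\text{ if $q$ is even and positive.}
\end{equation}
This condition is sharp in the following sense. A Witt basis (Definition \ref{def:basis}) is a basis of the Witt groups of $X$ over those of $S$ which remains one for all coefficients and after all base changes.

\begin{theorem}[See Theorem \ref{thm:witt} below]
The untwisted Witt groups of $X$ have a Witt basis over $S$ if and only if \eqref{star} holds.
\end{theorem}

\begin{corollary}[See Corollary \ref{cor:L} below]
Under the hypotheses of Theorem \ref{thm:intro},
\[
\LL^{[r]}(X,\Delta_I\otimes p^*M)\simeq\bigoplus_{i,e}\LL^{[r-i]}\bigl(S,M\otimes(\det V)^{\otimes e}\bigr)^{\oplus b_{i,e}},
\]
and likewise for Witt groups.
\end{corollary}

When \eqref{star} fails and $q=2$, the $\LL$-theory is a sum of cofibres of $\eps(V)$; see Corollary \ref{cor:L}. This settles the $\LL$-theory of every Grassmann bundle. We do not give a closed formula for $\GW$ when \eqref{star} fails and $P_I\neq0$, and we do not treat the genuine Poincar\'e structures.

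\begin{remark}
The Witt groups of Grassmannians over regular bases are due to Balmer and Calm\`es \cite{BC}. Rohrbach \cite{Roh2} computed half of the cases for Hermitian K-theory in characteristic zero, before \cite{HX} and \cite{SX}. The case where $2$ is not invertible is raised in the introduction of \cite{HX}. Lagrangian Grassmannians are treated in \cite{HX2}.

For longer flags, Calm\`es and Fasel \cite{CF} proved the vanishing of many twisted Witt groups. Zibrowius \cite{Zi1,Zi2} and Hemmert \cite{He} computed Witt groups over algebraically closed fields of characteristic not $2$. Over more general fields, Hudson, Matszangosz and Wendt \cite{HMW} computed Witt-sheaf cohomology and Chow--Witt rings, and Yang \cite{Ya} decomposed the Milnor--Witt motives of Grassmann bundles and complete flag bundles; see also \cite{LL}. We know of no earlier computation of the Hermitian K-theory of general partial flag varieties, even over $\mathbb R$.
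\end{remark}

\begin{remark}
Several ideas in the proof come from this earlier work. The reduction to self-complementary Young diagrams is that of \cite{Roh2,SX}. We carry it out with the tilting bundles of Buchweitz--Leuschke--Van den Bergh \cite{BLV} and Efimov \cite{Ef}, which behave well under duality in every characteristic. Proposition \ref{prop:gysin} is a form of the projective bundle theorem going back to Walter \cite{Wal}; we include a proof because we need it as a statement about categories. Building flag varieties from Grassmann bundles with Leray--Hirsch and Gysin sequences is the approach taken in \cite{HMW} for Witt-sheaf cohomology. The use of the Tate cohomology of $K_0$, and of classes of the form $E\otimes E^\vee$, follows \cite{Zi1}, which builds on work of Bousfield.
\end{remark}

\paragraph{\textit{Structure of the paper}}
Section \ref{sec:prelim} sets up additive invariants and Witt bases, recalls Efimov's theorem, and defines $\eps$ and $\tau$. Section \ref{sec:main} proves the results above, assuming three statements about Grassmann bundles and projective bundles. These are proved in Section \ref{sec:grass}, which does not depend on Section \ref{sec:main}. Appendix \ref{app} makes the formula explicit and compares it with the literature.

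\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the results that we quote. We omit pullback functors from the notation when there is no risk of confusion.

\subsection{Some combinatorial notions}

Let $Y(k,l)$ be the set of Young diagrams with at most $k$ rows and at most $l$ columns. For $\lambda\in Y(k,l)$ put
\[
|\lambda|=\sum\lambda_i,\qquad \|\lambda\|=\sum\lambda_i^2,\qquad \lambda^c=(l-\lambda_k,\dots,l-\lambda_1).
\]
If the columns of $\lambda$ have lengths $c_1\ge\dots\ge c_l\ge0$, those of $\lambda^c$ have lengths $k-c_l,\dots,k-c_1$. If $|\lambda|=kl/2$, then $\|\lambda^c\|=\|\lambda\|$. We write $\mu\lhd\lambda$ if $|\mu|=|\lambda|$ and $\mu$ is strictly smaller than $\lambda$ in the dominance order. By convexity, $\mu\lhd\lambda$ implies $\|\mu\|<\|\lambda\|$.

Let $\mathbf d'$ be obtained from $\mathbf d$ by replacing two adjacent entries $k,l$ with $k+l$. If $k$ and $l$ are not both odd, then
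\begin{equation}\label{eq:H}
H(\mathbf d)=H(k,l)\,H(\mathbf d').
\end{equation}
Note also that $P_{I^c}=\delta P_I$ in every case of \eqref{eq:P}.

\subsection{Additive invariants and Witt bases}

A \emph{category with duality} is a small stable $\infty$-category $\cC$ with a perfect duality $D$, and a \emph{form functor} is an exact duality-preserving functor. Such a category has a symmetric and a quadratic Poincar\'e structure, and form functors respect both \cite{CDH1}. \emph{Poincar\'e objects} are always taken in the symmetric sense. We write $\cC^{[i]}$ for $\cC$ with the duality $D[i]$, and $\Hyp\cC$ and $\Met\cC$ for the hyperbolic and metabolic categories. The objects of $\Met\cC$ are the arrows $w\to x$, and its Poincar\'e objects are the Poincar\'e objects $x$ equipped with a Lagrangian $w$.

An \emph{additive invariant} $F$ is obtained by choosing one of the two Poincar\'e structures and applying a spectrum-valued functor which takes split Poincar\'e--Verdier sequences to fibre sequences. It is \emph{bordism invariant} if it vanishes on hyperbolic categories, and hence on metabolic ones. The functors $GW$, $\GW$, $L$ and $\LL$ are additive, the last two are bordism invariant, and $\GW(\Hyp\cC)\simeq\KK(\cC)$ \cite{CDH2,CDH4}.

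In a semi-orthogonal decomposition there are no morphisms from right to left. We use the following results of \cite[\S\S1.2, 1.5, 3.2, 3.5, 3.6]{CDH2}, for an additive invariant $F$.
\begin{enumerate}[({A}1)]
\item If $\cB\subset\cC$ is a stable subcategory with $D\cB=\cB$ whose inclusion has an adjoint, then $F(\cB)\to F(\cC)\to F(\cC/\cB)$ is a fibre sequence.
\item If $\cC=\langle D\cA,\cB,\cA\rangle$ with $D\cB=\cB$, then $F(\cB)\oplus F(\Hyp\cA)\to F(\cC)$ is an equivalence.
\item For a form functor $f\colon\cC\to\cC'$ put $\Fib(f)=\cC\times_{\cC'}\Met\cC'$. If $F$ is bordism invariant, then
\[
F(\Fib f)\longrightarrow F(\cC)\xrightarrow{F(f)}F(\cC')
\]
is a fibre sequence. Its connecting map is induced by the form functor $\cC'^{[-1]}\to\Fib(f)$ sending $w$ to $(0,w\to0)$, under the natural equivalence $F(\cC'^{[-1]})\simeq\Omega F(\cC')$.
\item There is a natural fibre sequence $F(\Hyp\cC)_{hC_2}\to F(\cC)\to F^{\mathrm{bord}}(\cC)$, where $F^{\mathrm{bord}}$ is additive and bordism invariant.
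\end{enumerate}

For a shifted line bundle $N=\cL[r]$ on a scheme $X$, let $\Perf(X,N)$ be the category of perfect complexes with the duality $\sHom(-,N)$. Put $F^{[r]}(X,\cL)=F(X,N)=F(\Perf(X,N))$. The \emph{Witt group} of a category with duality is $\pi_0$ of its symmetric L-theory, that is, the group of Poincar\'e objects modulo those with a Lagrangian. For $\Perf(X,\cL[r])$ it is written $W^r(X,\cL)$.

Tensoring with a Poincar\'e object is a form functor. For a line bundle $A$, the complex $A[2j]$ is an invertible Poincar\'e object with values in $A^{\otimes2}[4j]$. So, up to equivalence, $\Perf(X,\cL[r])$ depends only on $r$ modulo $4$ and on $\cL$ modulo squares. We use such equivalences freely.

We need to keep track of twists and base changes together. A \emph{family} $\cC$ over $S$ assigns a category with duality $\cC(S',N)$ to each $S$-scheme $S'$ and each shifted line bundle $N$ on $S'$. It comes with base change functors and with tensor pairings
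\[
\cC(S',N)\times\Perf(S',N')\to\cC(S',N\otimes N').
\]
A \emph{morphism} of families is a system of form functors compatible with these. Only three kinds of family occur:
\begin{itemize}
\item $\Perf(X,\cL)\colon (S',N)\mapsto\Perf(X_{S'},\cL\otimes N)$, for a flag bundle $X$ and a shifted line bundle $\cL$ on $X$;
\item finite products of families;
\item $\Fib(f)$, for a morphism of families $f$.
\end{itemize}
All our morphisms are assembled from pullbacks and from tensor products with fixed Poincar\'e objects, so the compatibilities will be evident.

\begin{definition}\label{def:basis}
A morphism of families is a \emph{Witt equivalence} if it induces an equivalence on $F$ for all $(S',N)$ and all bordism invariant $F$. Two families are \emph{Witt equivalent} if they are joined by a zigzag of Witt equivalences.

A \emph{Witt basis} of $\cC$ is a finite collection of Poincar\'e objects $\beta_j\in\cC(S,A_j^{-1}[n_j])$, where the $A_j$ are line bundles on $S$, such that
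\[
\prod_j\Perf(S,A_j[-n_j])\longrightarrow\cC,\qquad (y_j)\longmapsto\bigoplus_j\beta_j\otimes y_j,
\]
is a Witt equivalence. Its \emph{type} is the element $\sum_jt^{n_j}[A_j]$ of the group ring of $\Z/4\times\Pic(S)/2$. We write $\delta=[\det V]$.
\end{definition}

\begin{lemma}\label{lem:formal}
\begin{enumerate}[(i)]
\item For bordism invariant $F$, the map induced by $\beta\otimes-$ depends only on the Witt class of $\beta$, and does so additively.
\item If one of two Witt equivalent families has a Witt basis, then the other has one of the same type.
\item Let $X\to Y\to S$ be given. A Witt basis of $\Perf(X,\cL)$ over $Y$ of type $\sum t^{n_j}[A_j]$ gives a Witt equivalence $\prod_j\Perf(Y,A_j[-n_j])\to\Perf(X,\cL)$ of families over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct sums of form functors induce sums of maps. A Lagrangian of $\beta$ factors $\beta\otimes-$ through a metabolic category. This proves (i). A Witt equivalence is bijective on Witt groups, so a basis can be pushed forward along it, or lifted up to Witt class. Thus (ii) follows from (i). For (iii), apply the definition to the $Y$-schemes $Y_{S'}$.
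\end{proof}

By (i), we may speak of a set of Witt classes being a Witt basis.

\subsection{Derived categories of Grassmann bundles, Schur functors}\label{sec:efimov}

Let $p\colon G=\Fl(k,l;V)\to S$, and let $A=E_1$ be the tautological subbundle. For $\lambda\in Y(k,l)$ with columns of lengths $c_1,\dots,c_l$, let $S^\lambda A$ be the Schur functor and put
\[
T_\lambda=\Lambda^{c_1}A\otimes\dots\otimes\Lambda^{c_l}A.
\]
The characteristic-free Pieri rule \cite{Bo} gives a filtration of $T_\lambda$ in which $S^\lambda A$ occurs once and all other quotients are $S^\mu A$ with $\mu\lhd\lambda$. The wedge pairings give
\begin{equation}\label{eq:dual}
\sHom\bigl(T_\lambda,(\det A)^{\otimes l}\bigr)\cong T_{\lambda^c}.
\end{equation}

\begin{proposition}[{\cite[Theorems 1.4 and 1.6]{Ef}}]\label{prop:efimov}
The functors $\Perf(S)\to\Perf(G)$, $y\mapsto S^\lambda A\otimes p^*y$, for $\lambda\in Y(k,l)$, are fully faithful, and their images generate $\Perf(G)$. For $\lambda\ne\mu$ we have
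\[
Rp_*\sHom(S^\lambda A,S^\mu A)=0\quad\text{unless }|\lambda|>|\mu|\text{ or }\mu\lhd\lambda .
\]
\end{proposition}

Efimov works over $\Spec\Z$ with $V$ trivial. His semi-orthogonal decomposition is indexed by $|\lambda|$, and its pieces are derived categories of representations of $GL_k$ in which the Schur modules are the costandard objects. This gives the dominance condition.

The general case follows by base change. The assertions about $Rp_*\sHom$, including $Rp_*\sEnd(S^\lambda A)=\OO_S$, are local on $S$. They make the images into a semi-orthogonal sequence of admissible subcategories. An object $x$ right orthogonal to all of them satisfies $Rp_*\sHom(S^\lambda A,x)=0$ for all $\lambda$. Hence $x$ vanishes over every affine open on which $V$ is trivial, and $x=0$.

A flag bundle is a tower of Grassmann bundles. So $\Perf(\Fl(\mathbf d;V))$ has a semi-orthogonal decomposition into $R(\mathbf d)$ copies of $\Perf(S)$, embedded by tensoring with vector bundles, and this decomposition is compatible with base change.

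\subsection{Two canonical pairings}\label{sec:pairings}

Let $E$ be a vector bundle of rank $k$ on a scheme $Y$. The trace form $(f,g)\mapsto\operatorname{tr}(fg)$ on $\sEnd(E)$ is symmetric and unimodular. Let $\tau(E)\in W^0(Y)$ be its class, and put
\[
\tau_i(E)=\tau(\Lambda^iE),\qquad \tau(E;u)=\sum_{i=0}^k\tau_i(E)\,u^i .
\]
If $k=2s$, the wedge product makes $(\Lambda^sE^\vee)[s]$ a Poincar\'e object with values in $\det E^\vee[k]$. We denote this object, and its class in $W^k(Y,\det E^\vee)$, by $\eps(E)$.

\begin{lemma}\label{lem:tau}
\begin{enumerate}[(i)]
\item We have $\tau_i(E)=\tau_i(E^\vee)=\tau_{k-i}(E)$. If $k=1$, then $\tau(E;u)=1+u$. If $k$ is odd, then $1+u$ divides $\tau(E;u)$.
\item For an exact sequence $0\to E'\to E\to E''\to0$ we have $\tau(E;u)=\tau(E';u)\,\tau(E'';u)$.
\item If $k$ is even and $E$ has a subbundle of odd rank, then $\eps(E)=0$.
\end{enumerate}
In particular, \eqref{star} holds if $q\le1$ or if $V$ admits a flag of type $\mathbf d$.
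\end{lemma}

\begin{proof}
Clearly $\tau$ is multiplicative on tensor products, is invariant under duals, and equals $1$ on line bundles. Since $\Lambda^{k-i}E\cong\Lambda^iE^\vee\otimes\det E$, the polynomial $\tau(E;u)$ is palindromic. For odd $k$ it therefore vanishes at $u=-1$. This gives (i).

In (ii), the subbundle $\sHom(E'',E')\subset\sEnd(E)$ is isotropic, and its orthogonal consists of the endomorphisms preserving $E'$. Isotropic reduction gives $\tau(E)=\tau(E')+\tau(E'')$. Now apply this additivity to the filtration of $\Lambda^iE$ with quotients $\Lambda^aE'\otimes\Lambda^{i-a}E''$.

In (iii), $E^\vee$ also has a subbundle $U$ of odd rank $e$. Filter $\Lambda^sE^\vee$ by the number of factors lying in $U$. The wedge product pairs the graded piece with $a$ such factors perfectly with the piece with $e-a$. Hence the span of the products with at least $(e+1)/2$ factors in $U$ is a Lagrangian.
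\end{proof}

\section{$\GW$-spectrum of flag bundles}\label{sec:main}

We first construct Witt bases, and then show that a Witt basis determines every additive invariant. The following three statements are proved in Section \ref{sec:grass}.

\begin{proposition}\label{prop:grass}
Let $G=\Fl(k,l;V)$ and $H=H(k,l)$, with $V$ arbitrary.
\begin{enumerate}[(i)]
\item If $kl$ is even, $\Perf(G,\OO)$ has a Witt basis of type $H$.
\item If one of $E_1,E_2$ has odd rank and the other, say $A$, has even rank $a$, then $\Perf(G,\det A)$ has a Witt basis of type $Ht^a$.
\item If $kl$ is odd, the empty set is a Witt basis of $\Perf(G,\det E_i)$ for $i=1,2$.
\item If $k$ and $l$ are even, $\Perf(G,\det E_1)$ has a Witt basis of type $H\,(l\,t^k+k\,t^l\delta)/(k+l)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:gysin}
Let $E$ be a vector bundle of even rank $k>0$ on $Y$, and let $\pi\colon\PP(E)\to Y$ be its bundle of lines. There is a Witt equivalence of families over $Y$
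\[
\Perf(Y,\det E[-k])\longrightarrow\Fib\bigl(\pi^*\colon\Perf(Y,\OO)\to\Perf(\PP(E),\OO)\bigr)
\]
whose composite with the projection to $\Perf(Y,\OO)$ is $\eps(E)\otimes-$.
\end{proposition}

\begin{lemma}\label{lem:square}
If $E$ has positive even rank and $\tau(E;-1)=0$, then the Witt class $\eps(E)^2$ is zero.
\end{lemma}

For $0\le j<n$ let $Z_j=\Fl(1,\dots,1,n-j;V)$, with $j$ entries equal to $1$ before the last, and let $U_j$ be its last tautological quotient. Thus $Z_0=S$, $U_0=V$ and $Z_{j+1}=\PP(U_j)$. When $q\ge1$, the next proposition reduces the problem to these schemes. It makes no assumption on $V$.

\begin{proposition}\label{prop:reduce}
Suppose that $q\ge1$.
\begin{enumerate}[(i)]
\item If $I\cap O$ is neither $\varnothing$ nor $O$, the empty set is a Witt basis of $\Perf(X,\Delta_I)$.
\item If $I\cap O=\varnothing$, then $\Perf(X,\Delta_I)$ is Witt equivalent to the product of $H(\mathbf d)$ copies of $\Perf(Z_{q-1},\OO[-d_I])$.
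\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $e$ and $o$ are adjacent indices with $d_e$ even and $d_o$ odd. Merging the two entries gives a sequence $\mathbf d'$ and a Grassmann bundle $X\to X'=\Fl(\mathbf d';V)$. Let $I'$ contain the merged index if and only if $o\in I$, and let it agree with $I$ elsewhere.

If both or neither of $e,o$ lie in $I$, then $\Delta_I=\Delta_{I'}$, and we put $\kappa=0$. Otherwise $\Delta_I=\Delta_{I'}\otimes\det E_e$ modulo squares, and we put $\kappa=d_e$. Proposition \ref{prop:grass}(i),(ii) and Lemma \ref{lem:formal}(iii) give a Witt equivalence
\begin{equation}\label{eq:merge}
\Perf(X',\Delta_{I'}[-\kappa])^{\times H(d_e,d_o)}\longrightarrow\Perf(X,\Delta_I).
\end{equation}
As long as an even entry remains, some even entry is adjacent to an odd one. By repeating \eqref{eq:merge} and using \eqref{eq:H}, we reduce to the case where all entries are odd. In case (ii) the shifts $\kappa$ add up to $d_I$, and the twist becomes trivial.

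In case (i) there are now two adjacent indices of which exactly one lies in $I$. Merge them and apply Proposition \ref{prop:grass}(iii) to the resulting Grassmann bundle.

In case (ii) we now have $m=q$ and $I=\varnothing$. If $d_i=1$ for all $i<q$, then $X=Z_{q-1}$. Otherwise let $i<q$ be the first index with $d_i>1$, and replace $d_i$ by the two entries $1,d_i-1$. The new even entry can be merged to the left. This recovers $\mathbf d$, with multiplicity $H(1,d_i-1)=1$ in \eqref{eq:merge}. It can also be merged to the right, which gives a sequence of $q$ odd entries beginning with at least $i$ ones. Induction and \eqref{eq:H} finish the proof.
\end{proof}

\begin{theorem}\label{thm:witt}
If \eqref{star} holds or $P_I=0$, then $\Perf(X,\Delta_I)$ has a Witt basis of type $P_I$. Conversely, if $\Perf(X,\OO)$ has a Witt basis, then \eqref{star} holds.
\end{theorem}

\begin{proof}
Since $\Delta_I\otimes\Delta_{I^c}=\det V$ and $P_{I^c}=\delta P_I$, we may replace $I$ by $I^c$ whenever convenient.

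\emph{The case $q=0$.} We argue by induction on $m$. For $m=1$ we have $X=S$, $P_\varnothing=1$ and $P_{\{1\}}=\delta$, as required. For $m>1$, merge $k=d_1$ and $l=d_2$ to obtain $\mathbf d'$, and let $P'$ denote the corresponding elements \eqref{eq:P}. If both or neither of $1,2$ lie in $I$, the claim follows from Proposition \ref{prop:grass}(i), Lemma \ref{lem:formal} and \eqref{eq:H}.

Otherwise we may assume that $1\in I$ and $2\notin I$. Regard $J=I\setminus\{1\}$ as a set of indices for $\mathbf d'$, and let $J^+$ be its union with the merged index. Put $x=d_J$ and $y=n-k-l-x$. By Proposition \ref{prop:grass}(iv) and induction, there is a Witt basis of type
\[
\frac{H(k,l)}{k+l}\bigl(l\,t^kP'_J+k\,t^lP'_{J^+}\bigr).
\]
Since $t^{2k}=t^{2l}=1$, this equals
\begin{align*}
&\frac{H(\mathbf d)}{n(k+l)}\Bigl(\bigl(l(k+l+y)+ky\bigr)t^{k+x}+\bigl(lx+k(k+l+x)\bigr)t^{l+y}\delta\Bigr)\\
&\qquad=\frac{H(\mathbf d)}{n}\Bigl((l+y)\,t^{k+x}+(k+x)\,t^{l+y}\delta\Bigr)=P_I .
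\end{align*}

\emph{The case $q\ge1$.} By Proposition \ref{prop:reduce} it suffices to treat $\cZ_{q-1}$, where $\cZ_j=\Perf(Z_j,\OO)$, assuming \eqref{star}. We construct Witt bases of the $\cZ_j$ over $S$ inductively. Their types $\Theta_j$ will satisfy $\Theta_0=1$ and, for $0\le j\le q-2$,
\[
\Theta_{j+1}=\begin{cases}\Theta_j& n-j\text{ odd},\\
(1+t^{n-1}\delta)\,\Theta_j& n-j\text{ even},\ j=0,\\
(1+t^3)\,\Theta_j& n-j\text{ even},\ j>0.\end{cases}
\]
As $n\equiv q\pmod2$, this yields \eqref{eq:P}. The first line is an instance of \eqref{eq:merge}.

Suppose that $k=n-j$ is even, and put $U=U_j$ and $\cK=\Fib(\cZ_j\to\cZ_{j+1})$. We claim that $\cK$ has a Witt basis whose elements map to zero in the Witt groups of $\cZ_j$, of type $t^n\delta$ if $j=0$ and of type $\Theta_j$ if $j>0$. For $j=0$ this follows from Proposition \ref{prop:gysin}, because $\eps(V)=0$.

Let $j>0$. On $Z_{j+1}$, all of whose tautological quotients have odd rank, we have $\det U=\Delta_{\{j+1,j+2\}}$. By Proposition \ref{prop:reduce}(i), every bordism invariant $F$ vanishes on $\Perf(Z_{j+1},\det U^\vee)$. Proposition \ref{prop:gysin} and (A3) then show that
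\[
\eps(U)\otimes-\colon\ \Perf(Z_j,\OO[-k])\longrightarrow\Perf(Z_j,\det U^\vee)
\]
is a Witt equivalence. Let $\beta$ run through the Witt basis of $\cZ_j$. The objects $\det U\otimes\eps(U)\otimes\beta$ then form a Witt basis of $\Perf(Z_j,\det U[-k])$, of type $t^{2k}\Theta_j=\Theta_j$. Proposition \ref{prop:gysin} carries it to a Witt basis of $\cK$, whose images in $\cZ_j$ are multiples of $\eps(U)^2$. By Lemma \ref{lem:tau}, on $Z_j$ we have
\[
\tau(V;u)=(1+u)^j\,\tau(U;u).
\]
The left side is divisible by $(1+u)^q$, we have $j<q$, and $1+u$ is not a zero divisor. Hence $\tau(U;-1)=0$, and $\eps(U)^2=0$ by Lemma \ref{lem:square}. This proves the claim.

By the claim and Lemma \ref{lem:formal}(i), the map $F(\cK)\to F(\cZ_j)$ is null for every bordism invariant $F$. So (A3) gives short exact sequences
\[
0\to\pi_*F\bigl(\cZ_j(S',N)\bigr)\to\pi_*F\bigl(\cZ_{j+1}(S',N)\bigr)\to\pi_*F\bigl(\cK(S',N[1])\bigr)\to0 ,
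\]
in which both maps are induced by morphisms of families. Taking $F$ to be symmetric L-theory and $S'=S$, we lift the basis of $\cK$ to Witt classes of $\cZ_{j+1}$, in degrees lower by one. Multiplication by these lifts splits all the sequences. Together with the pulled back basis of $\cZ_j$, they form a Witt basis of $\cZ_{j+1}$. Since $t^{-1}=t^3$, it has the stated type.

\emph{The converse.} A Witt basis of $\Perf(X,\OO)$ is not empty. Indeed, a fibre of $p$ has a rational point, so its Witt ring is non-zero. If $y$ is a shifted, twisted Witt class on $S$ with $p^*y=0$, then $\beta\cdot y=0$ for a basis element $\beta$, and so $y=0$. Thus $p^*$ is injective. Condition \eqref{star} asks for the vanishing of certain Witt classes, namely $\eps(V)$ and the coefficients of the remainder of $\tau(V;u)$ modulo $(1+u)^q$. These vanish on $X$ by Lemma \ref{lem:tau}, and therefore on $S$.
\end{proof}

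We now complete a Witt basis by hyperbolic summands.

\begin{proposition}\label{prop:lift}
Let $\cL$ be a line bundle on $X$ such that $\Perf(X,\cL)$ has a Witt basis of type $\sum_{j=1}^bt^{n_j}[A_j]$. Then $c=\frac12(R(\mathbf d)-b)$ is a non-negative integer. For every line bundle $M$ on $S$ and every $r\in\Z$, there is a form functor
\[
\Phi\colon\prod_{j=1}^b\Perf(S,M\otimes A_j[r-n_j])\times(\Hyp\Perf(S))^{\times c}\longrightarrow\Perf(X,\cL\otimes M[r])
\]
which induces an equivalence on every additive invariant.
\end{proposition}

\begin{proof}
Write $R=R(\mathbf d)$ and $D=\sHom(-,\cL)$, and let $\beta_1,\dots,\beta_b$ be the Witt basis. By \S\ref{sec:efimov}, $K_0(X)$ is free over $K_0(S)$ on vector bundles $x_1,\dots,x_R$. The coordinates of the $Dx_i$ and of the $\beta_j$ have locally constant ranks. After decomposing $S$ into finitely many open and closed pieces, we may assume that these ranks are constant.

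Choose $s\in S$. The lattice $\Gamma=K_0(X_s)\cong\Z^R$ has the involution $D$. For each class considered below, its restriction to $X_s$ is the vector of ranks of its coordinates. The restriction $v_j$ of $\beta_j$ satisfies $Dv_j=(-1)^{n_j}v_j$.

Regard $K_0$ with its involution as an Eilenberg--Mac Lane spectrum with $C_2$-action. The functor $\cC\mapsto K_0(\cC)^{tC_2}$ is additive, because a semi-orthogonal decomposition gives a short exact sequence on $K_0$. It is bordism invariant, because $K_0(\Hyp\cC)$ is an induced module. Apply Definition \ref{def:basis} to this invariant with $S'=\Spec\kappa(s)$. We find that the $v_j$ with $n_j$ even form an $\mathbb F_2$-basis of $\ker(1-D)/(1+D)\Gamma$, and those with $n_j$ odd form an $\mathbb F_2$-basis of $\ker(1+D)/(1-D)\Gamma$.

Every $\Z[C_2]$-lattice is a direct sum of trivial, sign and regular representations \cite{Re}. Write
\[
\Gamma\cong\Z^{a_+}\oplus\Z_-^{a_-}\oplus\Z[C_2]^c .
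\]
The two quotients above are $\mathbb F_2^{a_+}$ and $\mathbb F_2^{a_-}$. Hence $a_++a_-=b$ and $R=b+2c$. The map $GL_a(\Z)\to GL_a(\mathbb F_2)$ is surjective for every $a$. So we can choose bases of the first two summands which consist of elements of the form
\[
v_j+y_j+(-1)^{n_j}Dy_j,\qquad y_j\in\Gamma .
\]
Let $z_1,\dots,z_c$ be a $\Z[C_2]$-basis of the third summand. Lift the $y_j$ and the $z_i$ to direct sums of shifts of $x_1,\dots,x_R$. Replace $\beta_j$ by its sum with the hyperbolic object on $y_j$; this does not change its Witt class. Now the $R$ objects $\beta_j,z_i,Dz_i$ restrict to a $\Z$-basis of $\Gamma$.

These objects form a $K_0(S)$-basis of $K_0(X)$. To see this, note that the determinant of their coordinate matrix has rank $\pm1$, so it suffices to show that a class $\xi\in K_0(S)$ of rank zero is nilpotent. Such a class vanishes on each member of some cover of $S$ by $h$ quasi-compact opens. By localisation \cite{TT}, it lifts to K-theory with supports in each of the $h$ complements. The product of these lifts has empty support, so $\xi^h=0$.

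Define $\Phi$ by $\beta_j\otimes p^*(-)$ on the first factors, and by the hyperbolic extension of $z_i\otimes p^*(-)$ on the others. By construction, $\Phi$ is an equivalence on all bordism invariant additive invariants.

Identify $\Perf(S)^{\mathrm{op}}$ with $\Perf(S)$ by duality. The underlying exact functor of $\Phi$ is then the functor $\Perf(S)^{\times R}\to\Perf(X)$ given by the objects $\beta_j,z_i,Dz_i$, up to shifts and line bundles from $S$. Let $F$ be an additive invariant. The functor $F\circ\Hyp$ takes semi-orthogonal decompositions to direct sums. Hence $F(\Hyp\Perf(X))\simeq F(\Hyp\Perf(S))^{\oplus R}$, and the map induced by $x\otimes p^*(-)$ depends only on the class of $x$ in $K_0(X)$. So $\Phi$ acts on $F\circ\Hyp$ by an invertible matrix over $K_0(S)$, and is an equivalence there. It is also an equivalence on $F^{\mathrm{bord}}$. By (A4), $F(\Phi)$ is an equivalence.
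\end{proof}

\begin{theorem}\label{thm:main}
Suppose that \eqref{star} holds or that $P_I=0$. For every additive invariant $F$, every line bundle $M$ on $S$ and every $r\in\Z$, we have
\[
F^{[r]}(X,\Delta_I\otimes p^*M)\simeq\bigoplus_{i,e}F^{[r-i]}\bigl(S,M\otimes(\det V)^{\otimes e}\bigr)^{\oplus b_{i,e}}\ \oplus\ F(\Hyp\Perf(S))^{\oplus\frac12(R(\mathbf d)-b)} .
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:witt} and Proposition \ref{prop:lift}.
\end{proof}

By the last assertion of Lemma \ref{lem:tau}, the case $F=\GW$ contains Theorem \ref{thm:intro}.

\begin{corollary}\label{cor:L}
Let $F$ be $L$, $\LL$, or any other bordism invariant additive invariant.
\begin{enumerate}[(i)]
\item If \eqref{star} holds or $P_I=0$, the formula of Theorem \ref{thm:main} holds without its last summand. In particular,
\[
W^r(X,\Delta_I\otimes p^*M)\cong\bigoplus_{i,e}W^{r-i}\bigl(S,M\otimes(\det V)^{\otimes e}\bigr)^{\oplus b_{i,e}} .
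\]
\item If $q=2$ and $I\cap O=\varnothing$, then for arbitrary $V$ the spectrum $F^{[r]}(X,\Delta_I\otimes p^*M)$ is the sum of $H(\mathbf d)$ copies of the cofibre of
\[
\eps(V)\colon F^{[r-d_I-n]}(S,M\otimes\det V)\longrightarrow F^{[r-d_I]}(S,M).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{thm:witt}. Part (ii) follows from Proposition \ref{prop:reduce}(ii), together with Proposition \ref{prop:gysin} applied to $Z_1=\PP(V)$.
\end{proof}

\section{Computation of the Witt bases for Grassmann bundles}\label{sec:grass}

It remains to prove Propositions \ref{prop:grass} and \ref{prop:gysin} and Lemma \ref{lem:square}. We begin with the twists for which the duality preserves the rectangle $Y(k,l)$.

\begin{proposition}\label{prop:good}
Let $G$ be a Grassmann bundle over $S$. Let $A$ be one of its two tautological bundles, let $k$ be the rank of $A$, and let $l$ be the rank of the other.
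\begin{enumerate}[(i)]
\item If $l$ is even, the monomials of degree at most $l/2$ in $\tau_1(A),\dots,\tau_{\lfloor k/2\rfloor}(A)$ form a Witt basis of $\Perf(G,\OO)$.
\item If $l$ is odd and $k$ is even, $\Perf(G,\det A)$ has a Witt basis of type $H(k,l)\,t^k$.
\item If $k$ and $l$ are odd, the empty set is a Witt basis of $\Perf(G,\det A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $V$ by $V^\vee$ if necessary, we may assume that $A$ is the subbundle. We work with the family $\Perf(G,(\det A)^{\otimes l})$.

First we construct Poincar\'e objects. Let $\lambda=\lambda^c$, so that the column lengths satisfy $c_j+c_{l+1-j}=k$. For $j\le\lfloor l/2\rfloor$ put $i_j=k-c_j$. Then $0\le i_j\le\lfloor k/2\rfloor$, and
\[
\Lambda^{c_j}A\otimes\Lambda^{c_{l+1-j}}A\cong\sEnd(\Lambda^{i_j}A)\otimes\det A .
\]
Equip this bundle with the trace form, which now takes values in $(\det A)^{\otimes2}$. If $l$ is even, the product of these forms makes $\beta_\lambda=T_\lambda$ a Poincar\'e object with values in $(\det A)^{\otimes l}$. Up to the invertible factor $(\det A)^{\otimes l/2}$, its class is $\prod_j\tau_{i_j}(A)$.

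If $l$ is odd, there is also a middle column of length $k/2$, so $k$ is even. Using $\eps(A^\vee)$ for this column makes $\beta_\lambda=T_\lambda[k/2]$ a Poincar\'e object with values in $(\det A)^{\otimes l}[k]$.

When $kl$ is even, the self-complementary diagrams correspond to the multisets of $\lfloor l/2\rfloor$ elements of $\{0,\dots,\lfloor k/2\rfloor\}$, and there are $H(k,l)$ of these. When $kl$ is odd there are none. It therefore suffices to show that the $\beta_\lambda$ form a Witt basis.

Fix $(S',N)$ and a bordism invariant $F$. The $\beta_\lambda$ commute with base change, so we may take $S'=S$. For a set $\Sigma\subset Y(k,l)$, let $\cD_\Sigma$ be the stable subcategory generated by the objects $S^\lambda A\otimes p^*y$ with $\lambda\in\Sigma$ and $y\in\Perf(S)$. If $\Sigma$ is closed downwards for $\lhd$, the Pieri filtration shows that $\cD_\Sigma$ is also generated by the $T_\lambda\otimes p^*y$ with $\lambda\in\Sigma$.

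Let $\cD_>$, $\cD_=$ and $\cD_<$ be the subcategories given by $|\lambda|>kl/2$, $|\lambda|=kl/2$ and $|\lambda|<kl/2$. Proposition \ref{prop:efimov} gives
\[
\Perf(G)=\langle\cD_>,\cD_=,\cD_<\rangle .
\]
By \eqref{eq:dual}, the duality exchanges the outer terms and preserves the middle one. By (A2), the map $F(\cD_=)\to F(\Perf(G))$ is an equivalence.

For an integer $\nu$, let $\cC_\nu\subset\cD_=$ be the subcategory given by $|\lambda|=kl/2$ and $\|\lambda\|\le\nu$. This set of diagrams is closed downwards and closed under complements, so $\cC_\nu$ is stable under the duality. Let $\Sigma_\nu$ be the set of its diagrams with $\|\lambda\|=\nu$. By Proposition \ref{prop:efimov}, the components indexed by $\Sigma_\nu$ are mutually orthogonal, and $\cC_\nu=\langle\cD_{\Sigma_\nu},\cC_{\nu-1}\rangle$. Moreover, $T_\lambda\otimes p^*y\cong S^\lambda A\otimes p^*y$ in $\cC_\nu/\cC_{\nu-1}$ for $\lambda\in\Sigma_\nu$. Thus the functors $T_\lambda\otimes p^*(-)$ give an equivalence
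\[
\prod_{\lambda\in\Sigma_\nu}\Perf(S)\xrightarrow{\ \sim\ }\cC_\nu/\cC_{\nu-1}.
\]

Now define a form functor to $\cC_\nu$. Its source has a factor $\Perf(S)$ for each self-complementary $\lambda\in\Sigma_\nu$, carrying the duality for which $\beta_\lambda\otimes p^*(-)$ is a form functor. It also has a factor $\Hyp\Perf(S)$ for each two-element set $\{\lambda,\lambda^c\}\subset\Sigma_\nu$, mapped by the hyperbolic extension of $T_\lambda\otimes p^*(-)$. The composite of this functor with $\cC_\nu\to\cC_\nu/\cC_{\nu-1}$ is an equivalence, so it splits the fibre sequence (A1). As $F$ vanishes on the hyperbolic factors, induction on $\nu$ completes the proof.
\end{proof}

This proves parts (i)--(iii) of Proposition \ref{prop:grass}. We will deduce part (iv) from the projective bundle theorem.

\begin{proof}[Proof of Proposition \ref{prop:gysin}]
Write $k=2s$. The inclusion $\OO(-1)\subset\pi^*E$ has an acyclic Koszul complex. Let $K$ be its twist by $\OO(s)$, with terms
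\[
K_j=\pi^*\Lambda^jE^\vee\otimes\OO(s-j),\qquad 0\le j\le k .
\]
The wedge product is a symmetric form on $K$ with values in $\pi^*\det E^\vee[k]$, and it is unimodular in each degree. The subcomplex $K_{<s}$ is isotropic, its orthogonal is $w=K_{\le s}$, and $w/K_{<s}=\pi^*\eps(E)$. Hence $w$ is a Lagrangian in the orthogonal difference of $K$ and $\pi^*\eps(E)$. Since $K\simeq0$, the map $w\to\pi^*\eps(E)$ is a Lagrangian. Define the required morphism by
\[
\ell(y)=\bigl(\eps(E)\otimes y,\ w\otimes\pi^*y\to\pi^*(\eps(E)\otimes y)\bigr).
\]

To show that $\ell$ is a Witt equivalence, fix a bordism invariant $F$ and a shifted line bundle $N$ on $Y$. As before, base change requires no separate argument. The category $\cP=\Perf(\PP(E),\pi^*N)$ has a semi-orthogonal decomposition into the components $\OO(i)\otimes\pi^*\Perf(Y)$ for $i=-s+1,\dots,s$. Let $\cT$ be generated by the components with $|i|<s$, and let $\iota\colon\cT\to\cP$ be the inclusion. Then $\cT$ is stable under the duality, and $\pi^*\colon F(Y,N)\to F(\cT)$ is an equivalence by (A2). By (A3), the map $F(\Fib\pi^*)\to F(\Fib\iota)$ is an equivalence.

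The objects of $\Fib\iota$ are the arrows $v\to x$ with $v\in\cP$ and $x\in\cT$. Such an arrow has $x=0$ in $\cP/\cT$, so $(v\to x)\mapsto v$ is a form functor $\Fib\iota\to(\cP/\cT)^{[-1]}$. Its kernel is $\Met\cT$.

Decompose $v$ by a triangle $v'\to v\to v''$ with $v'\in{}^\perp\cT$ and $v''\in\cT$. This gives a triangle
\[
(v'\to0)\longrightarrow(v\to x)\longrightarrow(v''\to x),
\]
whose first term is left orthogonal to $\Met\cT$ and whose last term lies in $\Met\cT$. So the inclusion of $\Met\cT$ has an adjoint, and the quotient is $(\cP/\cT)^{[-1]}$. By (A1), the map $F(\Fib\iota)\to F((\cP/\cT)^{[-1]})$ is an equivalence.

Finally, the composite of $\ell$ with these two functors is $y\mapsto w\otimes\pi^*y$. All terms of $w$ except $K_0=\OO(s)$ lie in $\cT$. The composite is therefore isomorphic to $y\mapsto\OO(s)\otimes\pi^*y$, which is an equivalence onto $\cP/\cT$. It follows that $F(\ell)$ is an equivalence.
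\end{proof}

For the rest of this section, let $k=2a$ and $l$ be even and positive, let $n=k+l$, and let $G=\Fl(k,l;V)$. Consider the commutative square
\[
\begin{tikzcd}
Y=\Fl(1,k-1,l;V)\arrow[r,"\rho"]\arrow[d,"\sigma"']&G\arrow[d,"p"]\\
\PP(V)\arrow[r,"\pi"]&S.
\end{tikzcd}
\]
Here $\rho$ is the projective bundle $\PP(E_1)$, and $\sigma$ is a Grassmann bundle of type $(k-1,l)$. The tautological subbundle $E'$ of $\sigma$ is the quotient of $\rho^*E_1$ by a line bundle.

\begin{lemma}\label{lem:B}
The family $\Perf(G,\OO)$ has a Witt basis $B_1\sqcup B_2\subset W^0(G)$ with the following properties.
\begin{enumerate}[(i)]
\item $\rho^*B_1$ is a Witt basis of $\Perf(Y,\OO)$ over $\PP(V)$, and $\rho^*$ kills every element of $B_2$.
\item $|B_1|=H(k,l)\,k/n$ and $|B_2|=H(k,l)\,l/n$.
\item If $l=2$, then $B_2=\{(-1)^a\tau(E_1;-1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_i=\sum_{j=0}^i(-1)^{i-j}\tau_j(E_1)$ and $\theta=\theta_a-\theta_{a-1}$. Since $\tau_j(E_1)=\tau_{k-j}(E_1)$, we have $\theta=(-1)^a\tau(E_1;-1)$. The identity $\rho^*\tau(E_1;u)=(1+u)\tau(E';u)$ gives $\rho^*\theta_i=\tau_i(E')$. As $E'$ has rank $2a-1$, we have $\tau_a(E')=\tau_{a-1}(E')$, and so $\rho^*\theta=0$.

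The list $1,\theta_1,\dots,\theta_{a-1},\theta$ is obtained from $1,\tau_1(E_1),\dots,\tau_a(E_1)$ by a unitriangular integer matrix. So the monomials of degree at most $l/2$ in $\theta_1,\dots,\theta_{a-1},\theta$ are obtained from the basis of Proposition \ref{prop:good}(i) by an invertible integer matrix. They therefore form a Witt basis.

Let $B_2$ consist of the monomials which involve $\theta$, and $B_1$ of the others. Then $\rho^*B_1$ is exactly the basis which Proposition \ref{prop:good}(i) gives for $\sigma$ and $A=E'$. Finally,
\[
|B_1|=\binom{a-1+l/2}{a-1}=H(k,l)\,\frac kn,\qquad |B_1|+|B_2|=H(k,l). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grass}(iv)]
Choose Poincar\'e objects representing $B_1$. Tensoring with them, and with their pullbacks to $Y$, gives a commutative square of families over $S$
\[
\begin{tikzcd}
\Perf(S,\OO)^{\times B_1}\arrow[r,"\pi^*"]\arrow[d,"f"']&\Perf(\PP(V),\OO)^{\times B_1}\arrow[d,"g"]\\
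\Perf(G,\OO)\arrow[r,"\rho^*"]&\Perf(Y,\OO).
\end{tikzcd}
\]
It induces a morphism $h\colon(\Fib\pi^*)^{\times B_1}\to\Fib\rho^*$. By Lemma \ref{lem:B}(i), $g$ is a Witt equivalence. So, for bordism invariant $F$ and any $(S',N)$, (A3) identifies the cofibre of $F(h)$ with the cofibre of $F(f)$. Multiplication by $B_2$ identifies the latter with $F(S',N)^{\oplus B_2}$.

The classes in $B_2$ vanish on $Y$, so by (A3) they lift to Witt classes of $\Fib\rho^*$. Together with $h$, these lifts therefore give a Witt equivalence
\[
(\Fib\pi^*)^{\times B_1}\times\Perf(S,\OO)^{\times B_2}\longrightarrow\Fib\rho^* .
\]
Now apply Proposition \ref{prop:gysin} twice. For $\pi$, it shows that $\Fib\pi^*$ has a Witt basis of type $t^n\delta$. For $\rho$, it shows that $\Fib\rho^*$ is Witt equivalent to $\Perf(G,\det E_1[-k])$. Hence $\Perf(G,\det E_1)$ has a Witt basis of type
\[
t^{-k}\bigl(|B_1|\,t^n\delta+|B_2|\bigr)=|B_2|\,t^k+|B_1|\,t^l\delta .
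\]
Lemma \ref{lem:B}(ii) gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:square}]
Let $S$ be the base of $E$, and take $V=E\oplus\OO^2$ and $l=2$ in the setting above. Then $p$ has a section along which $E_1$ pulls back to $E$, and $\pi$ also has a section.

Let $\xi\in W^0(G)$ be the product of $\eps(E_1)^2$ and the invertible Poincar\'e object $\det E_1[-k]$. By Lemma \ref{lem:B} we can write
\[
\xi=y\cdot\tau(E_1;-1)+\sum_{\beta\in B_1}y_\beta\cdot\beta,\qquad y,\,y_\beta\in W^0(S).
\]
We have $\rho^*\xi=0$ by Lemma \ref{lem:tau}(iii). Lemma \ref{lem:B}(i) then gives $\pi^*y_\beta=0$ for all $\beta$. Since $\pi$ has a section, $y_\beta=0$. Pulling back along the section of $p$, we see that $\eps(E)^2$ is a multiple of $\tau(E;-1)$.
\end{proof}

\appendix
\section{Explicit comparisons with known results}\label{app}

\subsection{Grassmannians}
For $\mathbf d=(k,l)$, $n=k+l$ and $H=H(k,l)$, formula \eqref{eq:P} reads as follows.
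\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|cc}
k&l&\text{twist }\OO&\text{twist }\det E_1\\ \hline
\text{even}&\text{even}&H&H(l\,t^k+k\,t^l\delta)/n\\
\text{even}&\text{odd}&H&Ht^k\\
\text{odd}&\text{even}&H&Ht^l\delta\\
\text{odd}&\text{odd}&H(1+t^{n-1}\delta)&0
\end{array}
\]
Only the entry $H(1+t^{n-1}\delta)$ requires a hypothesis on $V$. Selecting the twist $(\det E_1)^{\otimes l}$ gives Corollary \ref{cor:Gr}, since $kl\equiv k\pmod4$ when $k$ is even and $l$ is odd.

For trivial $V$ we may set $\delta=1$. The table then agrees with the formulae of \cite[Appendix B]{SX}, which are matched there with \cite{BC} and \cite{HX}. The row with $k$ and $l$ odd does need its hypothesis in general. For example, the tautological bundle of rank $2$ on $\Fl(2,3;\OO^5)$ has non-zero Euler class, because this class is, up to an invertible factor, one of the basis elements in the proof of Proposition \ref{prop:good}(ii).

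\subsection{Complete flags}
Let $\mathbf d=(1,\dots,1)$ and $V=\OO^n$. For a twist $\Delta_I$ which is not a square, we obtain $\GW^{[r]}(X,\Delta_I)\simeq\KK(S)^{\oplus n!/2}$. The resulting vanishing of Witt groups is the one found in \cite{CF}. For the trivial twist,
\[
P_\varnothing=\begin{cases}(1+t^3)^{(n-2)/2}(1+t)& n\equiv2\pmod4,\\
(1+t^3)^{\lfloor n/2\rfloor}&\text{otherwise.}\end{cases}
\]
Over an algebraically closed field of characteristic not $2$, this is the Poincar\'e polynomial of the exterior algebra found in \cite{Zi1}. For $n=3$ and any $S$, it gives
\[
\GW^{[r]}(X)\simeq\GW^{[r]}(S)\oplus\GW^{[r-3]}(S)\oplus\KK(S)^{\oplus2}.
\]

\subsection{An even flag bundle}
Let $\mathbf d=(2,2,2)$. Then $R(\mathbf d)=90$, $H(\mathbf d)=6$ and $P_{\{1\}}=4t^2+2\delta$. So, for every vector bundle $V$ of rank $6$ on any $S$,
\[
\GW^{[r]}(X,\det E_1)\simeq\GW^{[r-2]}(S)^{\oplus4}\oplus\GW^{[r]}(S,\det V)^{\oplus2}\oplus\KK(S)^{\oplus42}.
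\]

\end{document}
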